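\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}

\title[Unimodular lattices with long shadow]{Unimodular lattices with long shadow:\\ the sharp rank bound and the rootless ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a positive-definite unimodular lattice of rank $n$ with no vector of
norm $1$ and no characteristic vector of norm less than $n-16$.  We prove that
$n\le46$.  Two copies of the shorter Leech lattice attain this bound, so the
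second constant in Elkies's problem on long shadows is $N_2=46$.  We also
decide the six ranks in which the existence of such a lattice of minimum $3$
remained open after the work of Nebe--Venkov and Harada: there are examples in
ranks $38$, $39$, and $40$, and none in ranks $41$, $42$, and $43$.  The
nonexistence proofs compare averages prescribed by theta coefficients with
local positivity bounds.  In rank $41$ the average equals the bound, and the
resulting rigidity gives the contradiction.  No computer calculation is used.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how large a unimodular lattice can be if its
characteristic vectors are almost as long as those of $\Z^n$.  All lattices
are positive definite, and the norm of $x$ is $x^2=(x,x)$.  A vector $\chi$
of a unimodular lattice $L$ is \emph{characteristic} if
$(\chi,x)\equiv x^2\pmod2$ for every $x\in L$; the vectors $\chi/2$ form the
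\emph{shadow}.  The least norm $\sigma(L)$ of a characteristic vector is
congruent to the rank $n$ modulo $8$.  Vectors of norm $1$ split off
orthogonally without changing $n-\sigma(L)$, and we call $L$ \emph{reduced}
if it has none.

Elkies proved that $\sigma(L)\le n$, with equality only for $\Z^n$
\cite{Elk95a}.  He then showed that exactly fourteen reduced lattices satisfy
$\sigma(L)=n-8$, the largest being the shorter Leech lattice $O_{23}$, and
asked for the corresponding rank bound when $\sigma(L)=n-8k$ \cite{Elk95b}.
Write $N_k$ for the supremum of the ranks of such reduced lattices.  Thus
$N_1=23$, and $O_{23}\perp O_{23}$ gives $N_2\ge46$.  Gaulter proved
$N_2\le2907$ \cite{Gau98} and later lowered the bound to $89$ \cite{Gau07}.

Nebe and Venkov treated the lattices with $\sigma(L)=n-16$ which also have no
roots, that is, no vectors of norm $2$ \cite{NV03}.  Under this additional
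hypothesis they proved $n\le46$, excluded $n=44$ and $45$, and showed that
$O_{23}\perp O_{23}$ is the only example of rank $46$.  They recorded examples
for $n=24$ and $26\le n\le35$, and Harada constructed examples for $n=36$ and
$37$ \cite{Har11}.  This left the ranks $38\le n\le43$.

Our modular input is the one used in \cite{NV03}: ordinary and harmonic theta
series determine the size and the second moment of the shells of norm $3$ and
$4$ in terms of the root system.  We compare these exact averages with
inequalities for the vectors of norm $3$ having prescribed inner products with
one or two fixed vectors.  The most useful inequality is the positivity of the
squared norm of a cubic moment tensor.  Positivity of this kind is classical
for spherical designs \cite{Ven01}, and its use relative to a fixed vector
underlies the three-point bounds of Bachoc and Vallentin \cite{BV08}.

The examples come from a lattice form of the subtraction of self-dual codes
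\cite{CP80}, applied to the cut and cycle lattices of the complete graph on
four vertices.  The property of these two lattices which preserves the long
shadow is a case of results of Gioan \cite{Gio07} and Greene \cite{Gre13}; we
check it directly.

Section~\ref{sec:theta} contains the theta identities and two general lemmas.
Section~\ref{sec:rootless} excludes the rootless ranks $41$ through $45$, and
Section~\ref{sec:examples} constructs the new lattices.
Section~\ref{sec:descent} reduces the rank bound to the single rank $47$, which
is excluded in Section~\ref{sec:47}.

The first result places no condition on the root system.

\begin{theorem}[the sharp rank bound]\label{thm:main}
A reduced unimodular lattice $L$ of rank $n$ with $\sigma(L)\ge n-16$ satisfies
$n\le46$.  Consequently $N_2=46$.
\end{theorem}

The second result completes the existence problem in minimum $3$.

\begin{theorem}[the rootless ranks]\label{thm:rootless}
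Let $n\ge38$.  A unimodular lattice of rank $n$ with minimum at least $3$ and
$\sigma(L)=n-16$ exists if and only if $n\in\{38,39,40,46\}$.
\end{theorem}

The only unimodular lattice of minimum at least $3$ and rank at most $23$ is
$O_{23}$, and there is none of rank $25$ \cite[Chapters~16 and~17]{CS99},
\cite{Bor84}.  With the examples of \cite{NV03,Har11} quoted above, the full
list of ranks is therefore
\[
 n=24,\qquad 26\le n\le40,\qquad n=46.
\]
These earlier examples are not used in the proofs.  We do not classify the
lattices with roots in rank $46$, and we make no assertion about $N_k$ for
$k\ge3$.

The gap between $40$ and $46$ has a simple source.  For a rootless lattice we
exhibit a sum of squares which equals a positive multiple of
\[
 (n-23)(n-41)(n-46).
\]
This excludes $42\le n\le45$.  For $n=41$ every square vanishes, and a certain
subspace is then forced to have dimension $39/2$.

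\section{Theta coefficients, roots, and subtraction}\label{sec:theta}

\subsection{The first two moments of the short shells}

Call a unimodular lattice $L$ of rank $n$ \emph{admissible} if it is reduced
and $\sigma(L)\ge n-16$.  Write $L_j$ for its set of vectors of norm $j$, and
put
\[
 r=|L_2|,\qquad R(x)=\sum_{\beta\in L_2}(\beta,x)^2,
\]
\[
 Q=n^2-69n+1208,\qquad F=n^3-94n^2+2783n-24425.
\]
Note that $Q\ge18$ for every integer $n$.  The following identities come from
the shadow theory of \cite{Elk95b,NV03}.  We include their derivation because
the exact dependence on the roots is needed.

\begin{proposition}[shell moments]\label{prop:moments}
If $L$ is admissible and $x\in L\otimes\R$, then
\begin{align}
 |L_3|&=\tfrac43nQ+(2n-48)r,\label{eq:N3}\\
 |L_4|&=2nF+(2n^2-98n+1176)r,\label{eq:N4}\\
 \sum_{u\in L_3}(u,x)^2&=(4Q+2r)\,x^2+(2n-72)R(x),\label{eq:M3}\\
 \sum_{v\in L_4}(v,x)^2&=\bigl(8F+(4n-100)r\bigr)x^2+2(n-24)(n-49)R(x).
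 \label{eq:M4}
\end{align}
\end{proposition}

\begin{proof}
Let $q=e^{\pi i\tau}$ and $D=q\,d/dq$, let $\theta_2,\theta_3,\theta_4$ be
Jacobi's theta constants, and let $\Gamma$ be generated by $\tau\mapsto\tau+2$
and $\tau\mapsto-1/\tau$.  The function
\[
 z=\frac{\theta_2^4\theta_4^4}{16\theta_3^8}=q-24q^2+300q^3-2624q^4+\cdots
\]
identifies the quotient of the upper half-plane by $\Gamma$ with $\C^\times$.
At the second cusp, $z(1-1/\tau)\sim-2^{-12}q^{-2}$.  For a harmonic polynomial
$P$ of degree $d\in\{0,2\}$, put
$\varphi_P=\theta_3^{-n}\sum_{y\in L}P(y)q^{y^2}$.  This function is holomorphic,
since $\theta_3$ has no zeros.  By Poisson summation it has weight $d$ under
$\Gamma$, and
\begin{equation}\label{eq:shadow}
 \varphi_P(1-1/\tau)=\tau^d\theta_2^{-n}\sum_{\chi}P(\chi/2)q^{\chi^2/4},
\end{equation}
where $\chi$ runs over the characteristic vectors.  By admissibility the
right-hand side is $O(\tau^dq^{-4})$.

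It follows that $\varphi_1$ is an entire function of $z$ which is $O(z^2)$, and
hence a polynomial of degree at most $2$.  Comparison through $q^2$ gives
\begin{equation}\label{eq:polynomial}
 \varphi_1=1-2nz+\bigl(r+2n(n-23)\bigr)z^2.
\end{equation}
The next two coefficients of $\theta_3^n\varphi_1$ are \eqref{eq:N3} and
\eqref{eq:N4}.

Now take $P(y)=(y,x)^2-x^2y^2/n$.  The invariant differential $\varphi_P\,d\tau$
descends to a holomorphic differential on $\C^\times$.  Thus
$\varphi_P=f(z)Dz/z$, where $f$ is entire and, by \eqref{eq:shadow}, again
$O(z^2)$.  As $\varphi_P=O(q^2)$, we obtain $f(z)=\bigl(R(x)-2rx^2/n\bigr)z^2$.
The expansion
\[
 \theta_3^n\,z\,Dz=q^2+(2n-72)q^3+2(n-24)(n-49)q^4+\cdots,
\]
combined with \eqref{eq:N3} and \eqref{eq:N4}, gives \eqref{eq:M3} and
\eqref{eq:M4}.
\end{proof}

For $n\ge24$ the polynomial \eqref{eq:polynomial} has degree exactly $2$.  By
\eqref{eq:shadow}, an admissible lattice of such a rank therefore has
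$\sigma(L)=n-16$.

\subsection{Vectors of norm \texorpdfstring{$3$}{3} and roots}\label{subsec:roots}

Let $L$ be reduced.  If $u\in L_3$ and $\beta\in L_2$, then
$(u,\beta)\in\{0,\pm1\}$, since $u\pm\beta$ cannot have norm $1$.  Two vectors
of $L_3$ have inner product $2$ exactly when they differ by a root.

Let $C$ be an irreducible component of the root system $L_2$, of rank $s$ and
Coxeter number $h$.  Then $|C|=hs$, and $R(x)=2hx^2$ on the span of $C$.  The
projection of $u\in L_3$ to this span is zero or a minuscule weight.  If its
norm is $\ell$, exactly $h\ell$ roots of $C$ have inner product $1$ with $u$.
The norms of the minuscule weights are \cite[Chapter~4]{CS99}
\begin{equation}\label{eq:minuscule}
\begin{array}{c|c|c|c|c|c}
 C&A_{h-1}&D_m&E_6&E_7&E_8\\\hline
 h&h&2m-2&12&18&30\\
 \ell&j(h-j)/h,\ 0<j<h&1,\ m/4&4/3&3/2&\text{none}
\end{array}
\end{equation}

\begin{lemma}[common projection]\label{lem:projection}
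Suppose that all vectors of $U\subset L_3$ have the same orthogonal projection,
of norm $\ell>1$, to some subspace.  For $u\in U$, let $d(u)$ count the
$u'\in U$ with $(u,u')=2$.  Then
\[
 \sum_{u\in U}\frac1{2+d(u)}\le\frac1{\ell-1}.
\]
\end{lemma}

\begin{proof}
Put $p_u=1/(2+d(u))$ and $p=\sum_up_u$.  Projecting $\sum p_uu$ to the subspace,
and then using $2p_up_{u'}\le p_u^2+p_{u'}^2$, gives
\[
 \ell p^2\le\Bigl(\sum_up_uu\Bigr)^2
 \le p^2+2\sum_up_u^2+\sum_{(u,u')=2}p_up_{u'}
 \le p^2+\sum_u\bigl(2+d(u)\bigr)p_u^2=p^2+p.\qedhere
\]
\end{proof}

\subsection{Subtraction}

Following Greene and Owens \cite{GO22}, call a sublattice $S\subset\Z^m$
\emph{cubiquitous} if every coset of $S$ in $\Z^m$ meets $\{0,1\}^m$.
Equivalently, the vectors in $\{\pm1\}^m$ occupy $[\Z^m:S]$ classes modulo $2S$.
The simplest example is $2\Z^m$.

\begin{lemma}[subtraction]\label{lem:subtraction}
Let $S$ be a primitive sublattice of rank $m$ in a unimodular lattice
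$\Lambda$, identified isometrically with a cubiquitous sublattice of $\Z^m$.
Let $\pi$ be the orthogonal projection to $S\otimes\Q=\Q^m$.  Then
\[
 \Lambda[S]=\{x-\pi(x):x\in\Lambda,\ \pi(x)\in\Z^m\}
\]
is a unimodular lattice in $S^\perp$, and
$\sigma(\Lambda[S])\ge\sigma(\Lambda)-m$.
\end{lemma}

\begin{proof}
The lattice $\Lambda[S]$ is integral because $\Lambda$ and $\Z^m$ are.  Put
$H=\Lambda\cap S^\perp$.  Since $S$ is primitive, the two projections induce
isomorphisms
\begin{equation}\label{eq:glue}
 S^\vee/S\cong\Lambda/(S\perp H)\cong H^\vee/H.
\end{equation}
Hence $\det H=\det S$ and $[\Lambda[S]:H]=[\Z^m:S]$, so $\Lambda[S]$ is
unimodular.

Let $\xi$ and $\chi$ be characteristic in $\Lambda[S]$ and $\Lambda$,
respectively, and write $\one=(1,\dots,1)\in\Z^m$.  Then $\xi+\one$ is
characteristic in $\Lambda'=\Lambda[S]\perp\Z^m$.  Consequently
\[
 \tfrac12(\chi-\xi-\one)\in(\Lambda\cap\Lambda')^\vee
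 =\Lambda+\Lambda'=\Lambda+\Z^m.
\]
Thus $\xi+\one-2y$ is a characteristic vector of $\Lambda$ for some $y\in\Z^m$.
Changing $y$ modulo $S$, we may assume $y\in\{0,1\}^m$.  The vector then has norm
$\xi^2+m$, and so $\xi^2\ge\sigma(\Lambda)-m$.
\end{proof}

If $\Lambda$ is reduced and $v\in\Lambda_4$, the lemma applies to
$S=\Z v\cong2\Z$.  Adding multiples of $v$ to $x$ shows that
\begin{equation}\label{eq:one-step}
 \Lambda[\Z v]=\{x\in\Lambda:(x,v)=0\}\ \cup\
 \{x-v/2:x\in\Lambda,\ (x,v)=2\}.
\end{equation}
A vector $x-v/2$ of the second kind has norm $x^2-1$.

\section{The rootless shell and its cubic moment}\label{sec:rootless}

\subsection{Decompositions of vectors of norm \texorpdfstring{$4$}{4}}

Throughout this section $L$ is admissible and $r=0$.  Nonproportional vectors
of $L_3$ then have inner product $0$ or $\pm1$, and $|(u,v)|\le2$ for
$u\in L_3$, $v\in L_4$.  Put
\[
 N(u)=\{u'\in L_3:(u,u')=1\},\qquad m(v)=\#\{u\in L_3:(u,v)=2\}.
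\]
The map $(u,u')\mapsto(u,u-u')$ is a bijection from the pairs with
$u'\in N(u)$ to the pairs in $L_3\times L_4$ with inner product $2$.

\begin{lemma}\label{lem:neighbours}
Let $u\in L_3$ and $u'\in N(u)$.  The set $N(u)$ has $\nu:=6Q-9$ elements, and
\[
 \sum_{u''\in N(u)}(u',u'')=\frac\nu3,\qquad
 \#\{u''\in N(u):(u',u'')=-1\}=m(u-u')-2.
\]
Moreover $F>0$, and the mean of $m(v)$ over $L_4$ is
\begin{equation}\label{eq:mean}
 \overline m=\frac{\nu|L_3|}{|L_4|}=\frac{2Q(2Q-3)}F.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:M3} we have $\sum_{w\in L_3}(w,x)(w,x')=4Q(x,x')$.  For $x=x'=u$
this reads $18+2\nu=12Q$.  For $x=u$ and $x'=u'$ it reads
$6+2\sum_{u''}(u',u'')=4Q$.  A vector $w\in L_3$ satisfies $(w,u-u')=2$
precisely when $w=u$, or $w=-u'$, or $(w,u)=1$ and $(w,u')=-1$.  Finally, the
bijection above gives $\sum_vm(v)=\nu|L_3|>0$, so $|L_4|=2nF$ is positive.
\end{proof}

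The next bound is due to Nebe and Venkov \cite{NV03}.  We need it in ranks $23$
and $47$.

\begin{lemma}[the frame of a vector]\label{lem:frame}
For $v\in L_4$, the vectors $u-v/2$ with $u\in L_3$ and $(u,v)=2$ form
mutually orthogonal pairs $\pm f_1,\dots,\pm f_s$ of norm $2$ in $v^\perp$.  If
$Q\ge n$, then $m(v)=2s\le44$.
\end{lemma}

\begin{proof}
The substitution $u\mapsto v-u$ negates these vectors, and distinct ones have
inner product $(u,u')-1\le0$.  They are therefore opposite or orthogonal, and
$s<n$.  By \eqref{eq:M3}, exactly $8(Q-s)$ vectors $u\in L_3$ satisfy $(u,v)=1$.
If $Q\ge n$, choose one.  Its inner products with all $f_i$ lie in
$\frac12+\Z$, so $3\ge\frac14+\frac s8$.
\end{proof}

\subsection{A sum of squares}

For $u\in L_3$, project $N(u)$ to $u^\perp$ and form its cubic moment:
\[
 Y_u=\{u'-u/3:u'\in N(u)\},\qquad T_u=\sum_{y\in Y_u}y\otimes y\otimes y.
\]

\begin{proposition}[the cubic moment identity]\label{prop:squares}
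One has
\begin{equation}\label{eq:squares}
\begin{split}
 \sum_{v\in L_4}\bigl(m(v)-\overline m\bigr)^2&+\frac12\sum_{u\in L_3}\|T_u\|^2\\
 &=\frac{2\nu|L_3|}{9F}\,(n-23)(n-41)(n-46)(n^2-71n+1312).
\end{split}
\end{equation}
In particular, $n\notin\{42,43,44,45\}$.
\end{proposition}

\begin{proof}
If $u',u''\in N(u)$ have inner product $t$, their projections have inner product
$t-\frac13$.  Fix $u'$ and sum the identity
\[
 \bigl(t-\tfrac13\bigr)^3=t^2(t-1)+\tfrac t3-\tfrac1{27}
\]
over $u''$.  The term $t^2(t-1)$ is $18$ for $t=3$, is $-2$ for $t=-1$, and
vanishes for $t=0,1$.  Lemma~\ref{lem:neighbours} therefore gives
\[
 \|T_u\|^2=\sum_{u'\in N(u)}\Bigl(22+\frac{2\nu}{27}-2m(u-u')\Bigr).
\]
When we sum over $u$, each $v\in L_4$ occurs $m(v)$ times as $u-u'$.  Hence
\[
 \frac12\sum_u\|T_u\|^2=\sum_vm(v)\Bigl(11+\frac\nu{27}-m(v)\Bigr).
\]
Adding $\sum_v(m(v)-\overline m)^2=\sum_vm(v)(m(v)-\overline m)$ shows that the
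left-hand side of \eqref{eq:squares} equals
\[
 \nu|L_3|\Bigl(11+\frac\nu{27}-\overline m\Bigr)
 =\frac{2\nu|L_3|}{9F}\bigl((Q+48)F-9Q(2Q-3)\bigr).
\]
The last factor expands to
\[
 n^5-181n^4+13009n^3-463675n^2+8179582n-56911936,
\]
which factors as stated.  The quadratic $n^2-71n+1312$ has no real zero.
\end{proof}

\subsection{Equality in rank \texorpdfstring{$41$}{41}}

\begin{proposition}\label{prop:41}
There is no rootless admissible lattice of rank $41$.
\end{proposition}

\begin{proof}
For $n=41$ we have $Q=60$, $F=585$, $\nu=351$, and $\overline m=24$.  By
\eqref{eq:squares}, $m(v)=24$ for all $v\in L_4$ and $T_u=0$ for all $u\in L_3$.
Fix $u$.  The set $Y=Y_u$ consists of $351$ vectors of norm $8/3$.  Their sum is
zero, since by Lemma~\ref{lem:neighbours} it is orthogonal to each of them.

Let $y=u'-u/3\in Y$.  There are $22$ vectors $u''\in N(u)$ with $(u',u'')=-1$,
and the map $u''\mapsto u-u'-u''$ permutes them.  On projections this map is
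$y'\mapsto-y-y'$.  The $22$ projections therefore add up to $-11y$.

For $y'\in Y$ write $t=(y,y')+\frac13$.  The quantity
\[
 t(t-1)=(y,y')^2-\tfrac13(y,y')-\tfrac29
\]
is $6$ for $y'=y$, is $2$ for the $22$ vectors just considered, and is zero
otherwise.  Multiply by $y'$ and sum over $Y$.  The first term on the right
contributes zero because $T_u=0$, and the last because $\sum y'=0$.  We obtain
$6y-22y=-\frac13\sum_{y'}(y,y')y'$.

The operator $x\mapsto\sum_{y'}(x,y')y'$ thus acts as $48$ on the span of $Y$.
Its trace is $351\cdot\frac83=936$, so that span has dimension $936/48=39/2$.
This is impossible.
\end{proof}

\section{Lattices of rank \texorpdfstring{$38$, $39$, and $40$}{38, 39, and 40}}
\label{sec:examples}

\subsection{A tetrahedron in the shorter Leech lattice}

The lattice $O=O_{23}$ has minimum $3$ and $\sigma(O)=15$ \cite{Elk95b}, so
Section~\ref{sec:rootless} applies to it.  Here $Q=150$, $F=2025$, and
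$\overline m=44$.  The mean equals the bound of Lemma~\ref{lem:frame}; hence the
frame of every vector of norm $4$ has $22$ pairs.  Choose one such vector $v$,
and let $u_1,\dots,u_4$ be the vectors $v/2\pm f_1$ and $-v/2\pm f_2$.  They
satisfy
\begin{equation}\label{eq:tetrahedron}
 u_i^2=3,\qquad (u_i,u_j)=-1\quad(i\ne j),\qquad u_1+u_2+u_3+u_4=0.
\end{equation}
Let $K$ be the lattice which they generate, of rank $3$ and determinant $16$.

The map $x\mapsto((x,u_i))_i$ multiplies norms by $4$ and identifies $K^\vee$
with $A_3\subset\Z^4$.  It identifies $K$ with the vectors of $A_3$ whose four
coordinates are congruent modulo $4$.  The twelve roots of $A_3$ give vectors
of norm $1/2$ in $K^\vee$, and
\[
 \kappa_j=\tfrac12(u_j+u_4),\qquad j=1,2,3,
\]
are orthonormal vectors of $K^\vee$ with $\kappa_1+\kappa_2+\kappa_3=u_4$.  These
fifteen vectors and their differences have norm less than $3$, so they
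represent the fifteen nonzero classes of $K^\vee/K$.  The classes of order $2$
are those of the $\kappa_j$.  None of the representatives lies in $O$, and
therefore $K$ is primitive in $O$.

\begin{lemma}\label{lem:complement}
Let $H=O\cap K^\perp$.  The classes of order $4$ in $H^\vee/H$ have minimum at
least $5/2$.  The three classes of order $2$ have minimum $2$, and their sets
$E_1,E_2,E_3$ of minimal vectors each consist of $20$ mutually orthogonal pairs.
Vectors from different sets $E_j$ have inner product $0$ or $\pm1$, and there
are $x\in E_1$ and $y\in E_2$ with $(x,y)=0$.
\end{lemma}

\begin{proof}
If the class of $x\in H^\vee$ corresponds under \eqref{eq:glue} to one of the
fifteen representatives $\kappa$, then $x+\kappa\in O$ and $x^2\ge3-\kappa^2$.
For $\kappa=\kappa_j$, equality says that $x$ belongs to the frame of
$2\kappa_j$.  Two pairs of this frame are $\pm\frac12(u_j-u_4)$ and
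$\pm\frac12(u_a-u_b)$, where $\{a,b,j\}=\{1,2,3\}$.  Together with $\kappa_j$
they span $K\otimes\Q$, so the other $20$ pairs form $E_j$.

For $x\in E_i$ and $y\in E_j$ with $i\ne j$, the number
$(x,y)=(x+\kappa_i,y+\kappa_j)$ is an integer, and $x\ne\pm y$.  Since $x^2=2$,
at most four pairs of $E_j$ fail to be orthogonal to $x$.
\end{proof}

\subsection{Cuts and cycles}

\begin{lemma}\label{lem:K4}
The lattice $K\perp K$ is isometric to a cubiquitous sublattice $S\subset\Z^6$
for which projection to either summand induces an isomorphism
$\Z^6/S\cong K^\vee/K$.
\end{lemma}

\begin{proof}
Write the orthonormal basis of $\Z^6$ as $e_{ij}$ with $1\le i<j\le4$, and put
$e_{ji}=-e_{ij}$.  The four cuts $s_i=\sum_{j\ne i}e_{ij}$ satisfy
\eqref{eq:tetrahedron}.  So do the four cycles
\[
 e_{23}+e_{34}+e_{42},\quad e_{14}+e_{43}+e_{31},\quad
 e_{12}+e_{24}+e_{41},\quad e_{13}+e_{32}+e_{21},
\]
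which are orthogonal to the cuts.  These eight vectors generate
$S\cong K\perp K$, of index $16$.  On either summand the vectors $e_{ij}$
project to the twelve roots of $A_3$.  Both maps $\Z^6/S\to K^\vee/K$ are thus
onto, and hence bijective.

A vector $w\in\{\pm1\}^6$ is an orientation of the complete graph on four
vertices, and $(w,s_i)$ is twice the outdegree of $i$, minus $3$.  Two
orientations are therefore congruent modulo $2S$ exactly when their outdegree
sequences differ by a constant modulo $4$.  The permutations of $(3,2,1,0)$,
$(3,1,1,1)$, and $(2,2,1,1)$ all occur as outdegree sequences.  They give
$6+4+6=16$ distinct classes.
\end{proof}

\subsection{The three lattices}

\begin{proposition}\label{prop:examples}
There are rootless admissible lattices of ranks $40$, $39$, and $38$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:subtraction} to $K\perp K\subset O\perp O$.  We obtain a
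unimodular lattice $L$ of rank $40$ with $\sigma(L)\ge30-6=24$.  By
Lemma~\ref{lem:K4}, it consists of the vectors $z\oplus z'\in H^\vee\perp H^\vee$
whose classes correspond under a fixed automorphism of the group $H^\vee/H$.
Number the three sets $E_j'$ in the second summand so that
$E_j\oplus E_j'\subset L$.  By Lemma~\ref{lem:complement}, a vector of $L$
outside $H\perp H$ has norm at least $4$, with equality only on the sets
$E_j\oplus E_j'$.  In particular $L$ is rootless and admissible, and
$L_3\subset H\perp H$.

Choose $v=x\oplus x'\in E_1\oplus E_1'$ and $w=y\oplus y'\in E_2\oplus E_2'$ with
$(x,y)=(x',y')=0$.  No $u\in L_3$ has $(u,v)=2$, since otherwise $v=u+(v-u)$
would lie in $H\perp H$.  The same holds for $w$.  By \eqref{eq:one-step}, the
lattice $L[\Z v]$ of rank $39$ has minimum at least $3$, and it is admissible by
Lemma~\ref{lem:subtraction}.

We claim that no $z\oplus z'\in L_4$ has inner product $2$ with both $v$ and $w$.
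If such a vector lies in $H\perp H$, one component vanishes, say $z'=0$.  Then
$(z-x-y)^2=0$, although $x+y\notin H$.  If it lies in $E_1\oplus E_1'$, then
$z=x$ or $z'=x'$, and its inner product with $w$ is at most $1$.  The case
$E_2\oplus E_2'$ is symmetric.  If it lies in $E_3\oplus E_3'$, then
$(z,x)=(z,y)=1$, and $x+y-z$ is a root of $H$.  This proves the claim.

The sublattice $S=\Z v+\Z w\cong2\Z^2$ is primitive in $L$, because every class
of $S^\vee/S$ has a representative of norm at most $2$.  Each vector of $L[S]$
is the projection of some $p\in L$ with $(p,v),(p,w)\in\{0,2\}$.  Projection
lowers the norm by the number of these two inner products which equal $2$.  We
have shown that $p^2\ge4$ if one of them does, and that $p^2\ge5$ if both do.
Hence $L[S]$ has rank $38$ and minimum at least $3$, and it is admissible by
Lemma~\ref{lem:subtraction}.
\end{proof}

\section{Root systems and descent to rank \texorpdfstring{$47$}{47}}\label{sec:descent}

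Let $L$ be admissible.  For a root $\rho$ in a component with Coxeter number
$h$, put
\[
 X=\{u\in L_3:(u,\rho)=1\}.
\]
Taking $x=\rho$ in \eqref{eq:M3} gives its cardinality:
\begin{equation}\label{eq:a}
 a:=|X|=4Q+2r+2h(2n-72).
\end{equation}

\subsection{Components of type \texorpdfstring{$D$ and $E$}{D and E}}

\begin{proposition}\label{prop:DE}
If $L$ is admissible and $n\ge47$, every component $C$ of $L_2$ with maximal
Coxeter number is of type $A$ or $D_4$.
\end{proposition}

\begin{proof}
Take $\rho\in C$.  For $n\ge47$ one has $Q\ge n+127$, so \eqref{eq:a} gives
\begin{equation}\label{eq:a-lower}
 a\ge4n+508+2r+44h.
\end{equation}
For a minuscule weight $\lambda$ of $C$, of norm $\ell$, let $U_\lambda$ be the
set of $u\in L_3$ which project to $\lambda$.  Then $X$ is the union of the
$U_\lambda$ with $(\lambda,\rho)=1$.  If $u,u'\in U_\lambda$ and $(u,u')=2$, then
$u-u'$ is a root outside $C$ having inner product $1$ with $u$.  By
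Section~\ref{subsec:roots} and the maximality of $h$, there are at most
$h(3-\ell)$ such roots.  Lemma~\ref{lem:projection} yields
\begin{equation}\label{eq:U-lambda}
 |U_\lambda|\le\frac{2+h(3-\ell)}{\ell-1}\qquad(1<\ell\le3).
\end{equation}

In each of $E_6$ and $E_7$, twelve minuscule weights have inner product $1$ with
$\rho$.  Thus $a\le12\cdot66$ and $a\le12\cdot58$, respectively, while $a=0$ for
$E_8$.  All three cases contradict \eqref{eq:a-lower}, which gives $a\ge1224$.

Let $C=D_m$ with $m\ge5$.  Two weights of norm $1$ and $2^{m-2}$ spinor weights
have inner product $1$ with $\rho$.  If $\lambda^2=1$, then $2\lambda\in L$.  The
set $Y=U_\lambda-\lambda$ is therefore closed under negation; it consists of
vectors of norm $2$ in $C^\perp$ with integral inner products, and sums and
differences of its elements lie in $L$.  Choose a maximal orthogonal family
$f_1,\dots,f_j$ in $Y$, so $j\le n-m$.  For $y\in Y\setminus\{\pm f_1,\dots,\pm f_j\}$,
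let $i$ be the first index with $(y,f_i)\ne0$.  Then $y-(y,f_i)f_i$ is a root
outside $C$, from which $i$, the sign $(y,f_i)$, and hence $y$ can be recovered.
Consequently
\[
 |U_\lambda|\le2(n-m)+r-|C|.
\]
By \eqref{eq:a-lower}, the spinor weights must account for at least
\[
 508+4m+2|C|+44h=4m^2+88m+420
\]
elements of $X$.  For $m\le9$ this is contradicted by \eqref{eq:U-lambda}:
\[
\begin{array}{c|r|r|r|r|r}
 m&5&6&7&8&9\\\hline
 \text{bound for }|U_\lambda|&64&34&22&16&11\\
 \text{bound for the spinor total}&512&544&704&1024&1408\\
 4m^2+88m+420&960&1092&1232&1380&1536
\end{array}
\]
For $m\ge10$, the vectors $u-\lambda$ have norm $3-m/4\le1/2$, and distinct ones
differ by a vector of norm at least $2$.  Hence $|U_\lambda|$ is at most $2$ for
$m=10$, at most $1$ for $m=11,12$, and zero for $m>12$.  The spinor total is
then at most $1024$, which is again too small.
\end{proof}

\subsection{Lowering the rank}

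\begin{proposition}[descent]\label{prop:descent}
If an admissible lattice of rank $n\ge48$ exists, so does one of rank $n-1$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:DE}, all Coxeter numbers are at most $n+1$, and so
$r\le n(n+1)$.  At most $r^2/2$ vectors of $L_4$ are sums of two roots.
From \eqref{eq:N4} we obtain
\[
 |L_4|-\frac{r^2}2
 \ge2nF+r\Bigl(\frac{(n-48)(3n-53)}2-96\Bigr)
 \ge2n\bigl(F-48(n+1)\bigr).
\]
This is positive, since $Q\ge200$ gives $F=(n-25)Q-150n+5775\ge50n+775$.
Choose $v\in L_4$ which is not a sum of two roots.  No root then has inner
product $2$ with $v$, so $L[\Z v]$ is reduced by \eqref{eq:one-step}.  It is
admissible by Lemma~\ref{lem:subtraction}.
\end{proof}

\section{Rank \texorpdfstring{$47$}{47} and the two theorems}\label{sec:47}

Let $L$ be admissible of rank $47$.  Then $Q=174$ and $F=2553$, and
\eqref{eq:a} becomes
\begin{equation}\label{eq:a47}
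 a=696+2r+44h.
\end{equation}

\subsection{A cubic moment orthogonal to \texorpdfstring{$A_2$}{A2}}

\begin{proposition}\label{prop:A2}
Any two nonproportional roots of $L$ are orthogonal.
\end{proposition}

\begin{proof}
Suppose not, and let $C$ be a component with maximal Coxeter number $h\ge3$.
Choose $\rho,\beta\in C$ with $(\rho,\beta)=1$, and put
\[
 U=\{u\in L_3:(u,\rho)=(u,\beta)=1\}.
\]
Since $\rho-\beta$ is a root, $(u,\beta)\in\{0,1\}$ on $X$.  The involution
$u\mapsto\rho-u$ of $X$ exchanges the two values, so $|U|=a/2=348+r+22h$.

For $u\in U$ let $y_u=u-(\rho+\beta)/3$.  These vectors have norm $7/3$ and lie
in the $45$-dimensional space $\{\rho,\beta\}^\perp$.  Their inner products are
$t-\frac23$, where $t=(u,u')\in\{3,2,1,0,-1\}$.  Let $n_t(u)$ count the
$u'\in U$ with $(u,u')=t$, and set
\[
 b=\sum_{u\in U}y_u,\qquad T=\sum_{u\in U}y_u\otimes y_u\otimes y_u.
\]
The identity $(t-\frac23)^3=t(t-1)^2+\frac13(t-\frac23)-\frac2{27}$ gives
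\begin{equation}\label{eq:T-A2}
 \|T\|^2=\sum_{u\in U}\bigl(12+2n_2(u)-4n_{-1}(u)\bigr)
          +\frac{b^2}3-\frac2{27}|U|^2.
\end{equation}
In orthonormal coordinates on $\{\rho,\beta\}^\perp$, the tensor
$B_{ijk}=b_i\delta_{jk}+b_j\delta_{ik}+b_k\delta_{ij}$ satisfies
$\langle T,B\rangle=7b^2$ and $\|B\|^2=3(45+2)b^2$.  By Cauchy--Schwarz,
$\|T\|^2\ge\frac{49}{141}b^2\ge\frac13b^2$.  It follows from \eqref{eq:T-A2} that
some $u\in U$ satisfies
\begin{equation}\label{eq:heavy}
 27n_2(u)-54n_{-1}(u)\ge|U|-162=186+22h+r.
\end{equation}
Fix this $u$, and let $\ell\ge2/3$ be the norm of its projection to the span
of $C$.

Both numbers on the left count roots $\gamma$ with $(\gamma,u)=1$.  Through
$\gamma=u-u'$, the number $n_2(u)$ counts those orthogonal to $\rho$ and $\beta$.
Through $\gamma=u+u'-\rho$, the number $n_{-1}(u)$ counts those with
$(\gamma,\rho)=0$ and $(\gamma,\beta)=1$, all of which lie in $C$.

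Consider another component $C'$, of rank $s'$ and Coxeter number $h'\le h$, on
which $u$ has a projection of norm $\ell'\le7/3$.  It contributes $27h'\ell'$ to
the left-hand side of \eqref{eq:heavy} and $h's'$ to the right-hand side.  By
\eqref{eq:minuscule} we have $s'\ge4\ell'$, except possibly in type $A$ with
$h'\le10$.  In that case $\ell'\le h'/4$ gives $h's'\ge4\ell'(h'-1)$.  In every
case, therefore,
\[
 27h'\ell'-h's'\le(23h+\varepsilon)\ell',\qquad
 \varepsilon=\begin{cases}4,&h\le10,\\0,&h\ge11.\end{cases}
\]
The norms $\ell'$ add up to at most $3-\ell$.  If $n_2^C$ denotes the
contribution of $C$ to $n_2(u)$, then \eqref{eq:heavy} implies
\begin{equation}\label{eq:inside}
 186+22h+|C|\le27n_2^C-54n_{-1}(u)+(23h+\varepsilon)(3-\ell).
\end{equation}

By Proposition~\ref{prop:DE}, $C$ is $D_4$ or $A_{h-1}$.  For $D_4$ we have $h=6$,
$\ell=1$, and $n_2^C=0$, so \eqref{eq:inside} would give $342\le284$.

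For $A_{h-1}$, choose coordinates with $\rho=e_1-e_2$ and $\beta=e_1-e_3$.  The
weight of $u$ is the projection of $\sum_{i\in J}e_i$, where $1\in J$ and
$2,3\notin J$.  With $j=|J|$,
\[
 n_2^C=(j-1)(h-j-2),\qquad n_{-1}(u)=j-1,\qquad h\ell=j(h-j).
\]
Substitution in \eqref{eq:inside}, with $|C|=h(h-1)$, gives
\begin{equation}\label{eq:type-A}
 h^2-25h+163\le(j-1)(4h-4j-85)+\varepsilon(3-\ell).
\end{equation}
For $h\le23$ the first term on the right is nonpositive.  The left-hand side is
at least $13$ for $h\le10$, where the second term is at most $28/3$, and it is
at least $7$ for $h\ge11$, where the second term is zero.  So $h\ge24$, and the
first term on the right must be positive.  This forces $h-j\ge22$, and then
$j(h-j)\le3h$ forces $j\le3$.  The right-hand side of \eqref{eq:type-A} is thus at
most $8h-186$.  But $h^2-33h+349>0$ for all $h$, a contradiction.
\end{proof}

\subsection{Orthogonal roots}

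\begin{proposition}\label{prop:A1}
The lattice $L$ has no roots.
\end{proposition}

\begin{proof}
Suppose that $\rho$ is a root.  By Proposition~\ref{prop:A2}, every component is
$A_1$; in particular no root has inner product $\pm1$ with $\rho$.  By
\eqref{eq:a47}, $a=784+2r$, and the same count holds for every root.  Put
\[
 V=\{v\in L_4:(v,\rho)=1\}.
\]
The vectors of $L_4$ with $(v,\rho)=2$ are the $r-2$ sums $\rho+\beta$ with
$\beta\perp\rho$.  Thus \eqref{eq:M4} reads $2|V|+8(r-2)=40112+176r$, or
\begin{equation}\label{eq:V}
 |V|=42a-12864.
\end{equation}

For $v\in V$, the vectors $u\in X$ with $(u,v)=2$ have a common projection of norm
$8/7$ to the plane spanned by $v$ and $\rho$.  Let $d(u,v)$ be the number of
roots $\beta$ with $(\beta,u)=1$ and $(\beta,v)=(\beta,\rho)=0$.
Lemma~\ref{lem:projection} gives $\sum_u1/(2+d(u,v))\le7$.  Since
$16/(2+d)\ge6-d$ for $d\ge0$, summation over $V$ yields
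\begin{equation}\label{eq:local-total}
 6|\mathcal P|-\Delta\le112|V|,
\end{equation}
where $\mathcal P$ is the set of pairs in $X\times V$ with inner product $2$ and
$\Delta=\sum_{\mathcal P}d(u,v)$.  Writing $v=u+w$ identifies $\mathcal P$ with
the pairs $u\in X$, $w\in L_3$ such that $(w,\rho)=0$ and $(w,u)=-1$.

We first count $\mathcal P$.  For $u\in X$, let $g(u)$ be the number of roots
$\beta\perp\rho$ with $(\beta,u)=1$, and put $G=\sum_{u\in X}g(u)$.  Since
$u^2=3$, we have $g(u)\le5$, so $G\le5a$.  Apply \eqref{eq:M3} to $x=u-\rho/2$, for
which $x^2=5/2$ and $R(x)=2g(u)$:
\[
 \sum_{w\in L_3}(w,x)^2=\tfrac52(a-88)+44g(u).
\]
If $(w,\rho)=0$, then $(w,x)=(w,u)\in\{0,\pm1\}$; let $c(u)$ count these $w$ with
$(w,u)=-1$.  If $w\in X$, then $(w,x)=(w,u)-\frac12$, and $w\mapsto\rho-w$ changes
its sign.  Its absolute value is $5/2$ twice, $3/2$ exactly $2g(u)$ times, and
$1/2$ otherwise.  Including $-X$, the left-hand side is therefore
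$2c(u)+a/2+24+8g(u)$.  Hence $c(u)=a-122+18g(u)$, and
\begin{equation}\label{eq:P}
 |\mathcal P|=a(a-122)+18G.
\end{equation}

Next we compute $\Delta$.  For a root $\beta\perp\rho$, let $t_\beta$ count the
$u\in X$ with $(u,\beta)=1$, so that $\sum_\beta t_\beta=G$.  Using the reflections
in $\rho$ and $\beta$, we see that exactly $a-2t_\beta$ vectors $w\in L_3$ satisfy
$(w,\rho)=0$ and $(w,\beta)=-1$.  Fix $u\in X$ with $(u,\beta)=1$.  On these $w$
one has $|(w,u)|\le1$, and the involution $w\mapsto-\beta-w$ replaces $(w,u)$ by
$-1-(w,u)$.  So exactly half of them have $(w,u)=-1$.  Consequently
\begin{equation}\label{eq:Delta}
 \Delta=\sum_{\beta\perp\rho}t_\beta\Bigl(\frac a2-t_\beta\Bigr)
 \le\Bigl(\frac a2-128\Bigr)G+4096(r-2),
\end{equation}
where we used $(t_\beta-64)^2\ge0$.

Now $r-2=(a-788)/2$ and $a/2>236$.  Equations \eqref{eq:V}, \eqref{eq:P}, and
\eqref{eq:Delta}, together with $G\le5a$, give
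\begin{align*}
 6|\mathcal P|-\Delta-112|V|
 &\ge6a^2-7484a+3054592-\Bigl(\frac a2-236\Bigr)G\\
 &\ge\tfrac72a^2-6304a+3054592.
\end{align*}
The last quadratic is positive, because
$6304^2=39\,740\,416<42\,764\,288=14\cdot3054592$.  This contradicts
\eqref{eq:local-total}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that an admissible lattice of rank at least $47$ exists.  By
Proposition~\ref{prop:descent} there is one of rank $47$, and by
Proposition~\ref{prop:A1} it is rootless.  Equation~\eqref{eq:mean} then gives
\[
 \overline m=\frac{2\cdot174\cdot345}{2553}>47,
\]
whereas Lemma~\ref{lem:frame} gives $m(v)\le44$ for every $v\in L_4$.  Hence
$n\le46$.  The lattice $O_{23}\perp O_{23}$ is reduced, has rank $46$, and has
$\sigma=30$, so $N_2=46$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rootless}]
Theorem~\ref{thm:main} excludes $n\ge47$, Proposition~\ref{prop:squares} excludes
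$42\le n\le45$, and Proposition~\ref{prop:41} excludes $n=41$.
Proposition~\ref{prop:examples} and $O_{23}\perp O_{23}$ provide rootless
admissible lattices in the four remaining ranks.  As noted after
Proposition~\ref{prop:moments}, each of them has $\sigma(L)=n-16$.
\end{proof}

\begin{thebibliography}{Elk95b}

\bibitem[BV08]{BV08}
C.~Bachoc and F.~Vallentin,
\emph{New upper bounds for kissing numbers from semidefinite programming},
J. Amer. Math. Soc. \textbf{21} (2008), 909--924.

\bibitem[Bor84]{Bor84}
R.~E. Borcherds, \emph{The Leech lattice and other lattices},
Ph.D. thesis, University of Cambridge, 1984.

\bibitem[CP80]{CP80}
J.~H. Conway and V.~Pless, \emph{On the enumeration of self-dual codes},
J. Combin. Theory Ser. A \textbf{28} (1980), 26--53.

\bibitem[CS99]{CS99}
J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere Packings, Lattices and Groups},
3rd ed., Springer, New York, 1999.

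\bibitem[Elk95a]{Elk95a}
N.~D. Elkies, \emph{A characterization of the $\Z^n$ lattice},
Math. Res. Lett. \textbf{2} (1995), 321--326.

\bibitem[Elk95b]{Elk95b}
N.~D. Elkies, \emph{Lattices and codes with long shadows},
Math. Res. Lett. \textbf{2} (1995), 643--651.

\bibitem[Gau98]{Gau98}
M.~Gaulter, \emph{Lattices without short characteristic vectors},
Math. Res. Lett. \textbf{5} (1998), 353--362.

\bibitem[Gau07]{Gau07}
M.~Gaulter, \emph{Characteristic vectors of unimodular lattices which represent
two}, J. Th\'eor. Nombres Bordeaux \textbf{19} (2007), 405--414.

\bibitem[Gio07]{Gio07}
E.~Gioan, \emph{Enumerating degree sequences in digraphs and a cycle--cocycle
reversing system}, European J. Combin. \textbf{28} (2007), 1351--1366.

\bibitem[Gre13]{Gre13}
J.~E. Greene, \emph{Lattices, graphs, and Conway mutation},
Invent. Math. \textbf{192} (2013), 717--750.

\bibitem[GO22]{GO22}
J.~E. Greene and B.~Owens, \emph{Alternating links, rational balls, and tilings},
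preprint, 2022.

\bibitem[Har11]{Har11}
M.~Harada, \emph{Construction of some unimodular lattices with long shadows},
Int. J. Number Theory \textbf{7} (2011), 1345--1358.

\bibitem[NV03]{NV03}
G.~Nebe and B.~Venkov, \emph{Unimodular lattices with long shadow},
J. Number Theory \textbf{99} (2003), 307--317.

\bibitem[Ven01]{Ven01}
B.~Venkov, \emph{R\'eseaux et designs sph\'eriques}, in: R\'eseaux euclidiens,
designs sph\'eriques et formes modulaires, Monogr. Enseign. Math. \textbf{37},
Geneva, 2001, 10--86.

\end{thebibliography}

\end{document}
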